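\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Gr}{\mathsf{G}}
\newcommand{\Lp}{L^2_{\rm pot}}
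\newcommand{\Om}{\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[1]{\langle #1\rangle_n}
\newcommand{\nn}[1]{\|#1\|_n}
\DeclareMathOperator{\tr}{tr}

\title[Limits of nonlocal exchange energies]{Locality and universality for limits of nonlocal exchange energies in micromagnetics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the $\Gamma$-limits of nonlocal exchange energies with Dzyaloshinskii--Moriya interaction, defined on maps into the unit sphere, when the kernels have no prescribed structure. The exchange may be degenerate, unbounded and of either sign. If the uniform state is stable, the antisymmetric term is subordinate, and an associated scalar limit is local, then the limit consists of the scalar exchange energy, a Lifshitz invariant and a quadratic anisotropy. Critical points and solutions of the Landau--Lifshitz--Gilbert equation pass to the limit as well. For ferromagnetic kernels, locality is also necessary for this reduction to the scalar problem. As an application, we homogenize stationary ergodic magnets under moment conditions that involve no lower bound on the kernel. Without the hypotheses, symmetry is the only restriction: up to additive constants, every nonnegative, even, lower semicontinuous functional is a limit of short-range energies in which only the scalar Dzyaloshinskii--Moriya coefficient varies.
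\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

This paper is about the possible limits, as $n\to\infty$, of the energies $\E_n:=\F_n+\Hc_n$ given by
\begin{equation}\label{eq:energies}
\begin{split}
\F_n(m)&:=\int_\Om\int_\Om J_n(x,y)\,|m(y)-m(x)|^2\dd x\dd y,\\
\Hc_n(m)&:=\int_\Om\int_\Om D_n(x,y)\cdot(m(y)\times m(x))\dd x\dd y.
\end{split}
\end{equation}
Here $\Om\subset\R^3$ is a bounded, connected Lipschitz domain, $m\in L^2(\Om;\S^2)$ is the magnetization, $J_n$ is the exchange kernel, and $D_n$ describes the Dzyaloshinskii--Moriya interaction (DMI). Micromagnetics rests on the expectation that such energies reduce, on large scales, to
\begin{equation}\label{eq:classical}
\E(m)=\int_\Om (\nabla m\,A):\nabla m+\sum_{i=1}^3 d_i\cdot(\partial_i m\times m)+Km\cdot m-\tr K\dd x,
\end{equation}
with an exchange tensor $A$, Dzyaloshinskii vectors $d_i$ and an anisotropy tensor $K$. Giorgio, Happ and Sch\"onberger \cite{GHS25} proved this for rescalings of fixed periodic kernels, with nonnegative exchange bounded from below near the diagonal. We ask what makes such a reduction valid in general, and what can happen otherwise.

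Our first main result, Theorem~\ref{th:Gamma}, reduces the question to a scalar one. Suppose that the uniform state is stable and that the DMI is subordinate to the exchange. If the scalar energies with kernels $|J_n|$ have a \emph{local} limit, then a subsequence of $(\E_n)_n$ $\Gamma$-converges to an intrinsic version of \eqref{eq:classical}, whose exchange part is the scalar limit of $(\F_n)_n$. No periodicity, scaling, pointwise bound or sign is required of the kernels. Equilibria and dynamics pass to the limit too (Corollary~\ref{cor:LLG}), and locality is necessary (Theorem~\ref{th:necessity}). Theorems~\ref{th:nonperiodic} and~\ref{th:random} give \eqref{eq:classical} itself, for non-periodic and for degenerate random media.

Our second main result, Theorem~\ref{th:universal}, identifies all nonnegative limits of \eqref{eq:energies} when the hypotheses are dropped and additive constants are allowed. They are exactly the lower semicontinuous functionals $F$ with $F(-m)=F(m)$. For $D_n=0$ they are exactly the $O(3)$-invariant ones.

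\subsection*{Outline}
After a review of earlier work, Section~\ref{sec:setting} lists the hypotheses. Section~\ref{sec:prelim} constructs uniformly small correctors. Section~\ref{sec:compactness} uses them to enforce the constraint and to separate the DMI from the exchange. Section~\ref{sec:gamma} contains the convergence theorem and its converse, Section~\ref{sec:formulas} the homogenization formulas, and Section~\ref{sec:universal} the universality theorem. Two technical lemmas are proved in Appendix~\ref{app}.

\subsection{State of the art and contributions}

\subsection*{Scalar nonlocal energies and closure problems}
The localization of symmetric energies goes back to \cite{BBM01,Pon04}, and a general theory for convolution-type energies with two-sided growth conditions is given in \cite{AAB23}. For random scalar problems see \cite{BrP21}, and for degenerate ones \cite{ZhP06,FHS19,Fag23}. Mosco \cite{Mos94} showed that limits of Dirichlet forms keep the Markov property. They need not keep locality, and Camar-Eddine and Seppecher determined the closures of the diffusion and linear elasticity energies \cite{CS02,CS03}. These closure theorems concern quadratic functionals on linear spaces.

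\subsection*{Homogenization under the sphere constraint}
For local energies, periodic homogenization with a manifold constraint is treated in \cite{BaMi10,AlDF15}. The DMI is included in \cite{DaD20} for periodic media and in \cite{DDI24} for random media, and the dynamics is studied in \cite{ABMN21}. Cheng \cite{Che15} constructed manifold-valued recovery sequences for arbitrary uniformly elliptic coefficients, by truncating and projecting scalar ones. A periodic high-contrast model is analyzed in \cite{DaH24}. In the nonlocal setting, the localization of the DMI is due to \cite{DDG24}, and \cite{GHS25} is the closest predecessor of this paper.

\subsection*{Contributions of this paper}
Without pointwise bounds, a map of finite limit energy may have infinite energy for every $n$. It then cannot serve as a base for truncation or for a two-scale expansion. We work instead with scalar recovery sequences, and show that locality makes them an algebra. This is an asymptotic form of the chain rule for local Dirichlet forms \cite{BoH91}. It implies that a recovery sequence for a sphere-valued map carries no energy away from the sphere, so that the averaged projection of Hardt, Kinderlehrer and Lin \cite{HKL88} costs nothing in the limit.

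Absorbing the DMI into local spin rotations is a familiar idea in physics \cite{SEA92}. We use it to remove the potential part of an arbitrary DMI field. The remainder is continuous by an argument modelled on the div--curl lemma \cite{MuT97}. The rotations are made uniformly small by averaging over truncation levels, a device in the spirit of \cite{BuD80}.

The universality theorem is a nonlinear counterpart of \cite{CS03}. Its proof borrows from Kempe's linkages \cite{KaM02} the idea of computing polynomials by geometric constraints. Simulation by auxiliary spins is the subject of \cite{DeC16}, where Ising spins encode arbitrary spin models. Here the original variables are kept, the symmetry group is respected, and each DMI vector is parallel to its bond.

\subsection*{Notation}
For a function $u$ on $\Om$ we set
\[
\delta u(x,y):=u(y)-u(x),\qquad \bar u(x,y):=\tfrac12(u(x)+u(y)),\qquad\text{so that}\quad \delta(uv)=\bar u\,\delta v+\bar v\,\delta u .
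\]
When $u$ multiplies a function of $(x,y)$, it is evaluated at $x$. Components carry upper indices. A quadratic form and its symmetric bilinear form have the same name, and forms on scalar functions act on vector fields by summation over components. All $\Gamma$-limits refer to the strong $L^2$-topology. The space $C^2(\overline\Om)$ consists of restrictions of functions in $C^2(\R^3)$. Equi-integrable sequences are understood to be bounded in $L^1$. We often use that $\int\varphi_ng_n\to\int\varphi g$ if $g_n\rightharpoonup g$ in $L^1$, $\varphi_n\to\varphi$ in $L^2$, and $(\varphi_n)_n$ is bounded in $L^\infty$.

\section{Setting and Assumptions}\label{sec:setting}

The kernels $J_n:\Om^2\to\R$ and $D_n:\Om^2\to\R^3$ are measurable. We take $J_n$ symmetric and $D_n$ antisymmetric, since only these parts contribute to \eqref{eq:energies}. Let $\ip{\cdot,\cdot}$ and $\nn{\cdot}$ be the inner product and norm of $L^2(\Om^2,|J_n|\dd x\dd y)$, let $\sigma_n:=\operatorname{sign}J_n$, and put
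\[
\Pc_n(u):=\nn{\delta u}^2,\qquad \F_n(u)=\ip{\sigma_n\delta u,\delta u}.
\]
We set $\F_n(u)=\E_n(u)=+\infty$ if $\Pc_n(u)=+\infty$. The first two hypotheses are the following.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} \textbf{(Stability)} There is $\theta\in(0,1]$ such that $\F_n\ge\theta\Pc_n$ on $L^2(\Om)$ for all $n$.
\item\label{H2} \textbf{(Subordinate DMI)} The kernel $D_n$ vanishes where $J_n$ does, and the functions
\[
g_n(x):=\int_\Om\frac{|D_n(x,y)|^2}{|J_n(x,y)|}\dd y\qquad(\text{with } 0/0:=0)
\]
are equi-integrable on $\Om$.
\end{enumerate}
Under \ref{H1}, along a subsequence $\Pc_n$ and $\F_n$ $\Gamma$-converge on the scalar space $L^2(\Om)$ to lower semicontinuous quadratic forms $\Pc$ and $\F$ \cite[Theorems~8.5 and~11.10]{DM93}. In Sections~\ref{sec:prelim}--\ref{sec:gamma} we suppose that this subsequence has been chosen. Since $\theta\Pc\le\F\le\Pc$, the two forms have the same domain $\D$. We write $\D_b:=\D\cap L^\infty(\Om)$.
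\begin{enumerate}[label=(H\arabic*),resume]
\item\label{H3} \textbf{(Locality)} The form $\Pc$ is local, that is, $\Pc(u^+,u^-)=0$ for all $u\in\D$.
\end{enumerate}

\begin{remark}[On the hypotheses]
Condition \ref{H1} is automatic for $J_n\ge0$. For $\theta<1$ it says that $\F_n$ stays nonnegative when the negative couplings are multiplied by $(1+\theta)/(1-\theta)$. Condition \ref{H2} generalizes \cite[(H4)]{GHS25}. Condition \ref{H3} holds for Dirichlet integrals on their natural Sobolev spaces. It does not require $\D$ to contain the smooth functions, or even to be dense.
\end{remark}

With $b_n:=D_n/(2|J_n|)$, the identity $u(y)\times u(x)=\delta u\times\bar u$ gives
\begin{equation}\label{eq:Hb}
\Hc_n(u)=2\ip{\delta u,\bar u\times b_n}.
\end{equation}
Under \ref{H1}--\ref{H2}, a sequence of sphere-valued maps therefore has bounded energy $\E_n$ if and only if it has bounded energy $\Pc_n$. We also record three standard facts.
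\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} With the norm $(\Pc+\|\cdot\|_{L^2}^2)^{1/2}$, the space $\D$ is a separable Hilbert space. The inequality $\Pc(f(u))\le\operatorname{Lip}(f)^2\Pc(u)$ for $f:\R^k\to\R$ is inherited from $\Pc_n$. Hence $\D_b$ is an algebra, and the truncations of any $u\in\D$ converge to $u$ in $\D$.
\item\label{P2} If $(r_n)_n$ is a $\Pc$-recovery sequence for $u\in\D$, and $v_n\to v$ in $L^2$ with $\Pc_n(v_n)$ bounded, then $\Pc_n(r_n,v_n)\to\Pc(u,v)$. This follows from the liminf-inequality for $r_n+sv_n$ as $s\to0^\pm$. In particular, recovery sequences form a vector space. The same holds for $\F$.
\item\label{P3} Let $r_n\to u$ in $L^2$ with $\Pc_n(r_n)$ bounded and values in a fixed ball. The functions $f$ on this ball for which $(f(r_n))_n$ is a $\Pc$-recovery sequence form a closed subspace in the Lipschitz norm, by \ref{P1} and \ref{P2}.
\end{enumerate}

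\section{Preliminaries on correctors}\label{sec:prelim}

In this section we use only \ref{H1}. We write $f_n\simeq f_n'$ if $\nn{f_n-f'_n}\to0$.

\begin{definition}
A sequence $(v_n)_n$ of functions on $\Om$ is \emph{admissible} if it converges in $L^2$ and $\|v_n\|_{L^\infty}+\nn{\delta v_n}$ is bounded. It is \emph{null} if in addition its limit is zero, and \emph{small} if even $\|v_n\|_{L^\infty}\to0$.

A sequence $(f_n)_n$ of antisymmetric functions on $\Om^2$ with $\nn{f_n}$ bounded is \emph{diffuse} if $v_nf_n\simeq0$ for every null sequence $(v_n)_n$. It is \emph{solenoidal} if $\ip{f_n,\delta v_n}\to0$ for every null sequence. A \emph{corrector} of $(f_n)_n$ is a small sequence $(\chi_n)_n$ whose \emph{flux} $f_n+\sigma_n\delta\chi_n$ is solenoidal.
\end{definition}

These notions apply componentwise and pass to subsequences. By truncation, each $u\in\D_b$ has an admissible $\Pc$-recovery sequence. For antisymmetric $f$ we have $\nn{\bar vf}\le\nn{vf}$. If $(\chi_n)_n$ is small and $(v_n)_n$ is admissible, then
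\begin{equation}\label{eq:small}
\delta(v_n\chi_n)\simeq\bar v_n\delta\chi_n\simeq v_n\delta\chi_n,
\end{equation}
because both differences are bounded by $\|\chi_n\|_{L^\infty}|\delta v_n|$.

\begin{lemma}[Compensated compactness]\label{le:divcurl}
Let $(j_n)_n$ be diffuse and solenoidal, and let $(u_n)_n$, $(v_n)_n$ be admissible. Then $(\bar u_nj_n)_n$ is diffuse and solenoidal. Moreover, $\ip{j_n,\bar u_n\delta v_n}$ changes by $o(1)$ if $u_n$ and $v_n$ are replaced by other admissible sequences with the same limits.
\end{lemma}
\begin{proof}
If $(u_n)_n$ is null, the expression tends to zero by diffuseness. If $(v_n)_n$ is null, it equals $\ip{j_n,\delta(u_nv_n)}-\ip{\bar v_nj_n,\delta u_n}$ and again tends to zero. Both claims follow.
\end{proof}

Given a diffuse sequence $(f_n)_n$, set $\G_n(v):=\F_n(v)+2\ip{f_n,\delta v}$, with value $+\infty$ if $\Pc_n(v)=+\infty$. A sequence $w_n\to0$ in $L^2$ with finite energies is \emph{asymptotically minimal} if $\liminf_n(\G_n(v_n)-\G_n(w_n))\ge0$ whenever $v_n\to0$ in $L^2$.

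\begin{lemma}[Existence of correctors]\label{le:corrector}
Let $(f_n)_n$ be diffuse.
\begin{enumerate}[label=(\roman*)]
\item Along a subsequence, there is an asymptotically minimal sequence.
\item If there is an asymptotically minimal sequence, there is one that is a corrector of $(f_n)_n$.
\item For every corrector $(\chi_n)_n$ and every admissible $(v_n)_n$,
\begin{equation}\label{eq:cacc}
\theta\nn{v_n\delta\chi_n}\le\nn{v_nf_n}+o(1).
\end{equation}
In particular, $(\delta\chi_n)_n$ and the flux are diffuse.
\end{enumerate}
\end{lemma}
\begin{proof}
\textit{Part (i).} The $\G_n$ are uniformly bounded from below and vanish at $0$. Take a $\Gamma$-convergent subsequence and a recovery sequence for $0$.

\textit{Part (ii).} Let $(w_n)_n$ be asymptotically minimal. Comparison with $0$ and \ref{H1} bound $\nn{\delta w_n}$. Let $T_t$ be the truncation to $[-t,t]$ and $S_t:=\mathrm{id}-T_t$. Since $\F_n(S_tw_n)\ge0$,
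\[
\G_n(T_tw_n)\le\G_n(w_n)+2\ip{|\delta T_tw_n|,|\delta S_tw_n|}+2|\ip{f_n,\delta S_tw_n}|.
\]
For fixed $t$, the sequence $v_n:=\min\{|w_n|/t,1\}$ is null, and $\delta S_tw_n(x,y)=0$ unless $v_n(x)=1$ or $v_n(y)=1$. So the last term tends to zero. By Lemma~\ref{le:dyadic}, for all $n$ and $N$ the middle term is at most $C/N$ for some $t\in\{2^{-N-1},\dots,2^{-2N}\}$. Letting $N=N_n\to\infty$ slowly, we obtain a small sequence $\chi_n=T_{t_n}w_n$ with $\G_n(\chi_n)\le\G_n(w_n)+o(1)$. It is asymptotically minimal. Comparing it with $\chi_n+sv_n$, for any null $(v_n)_n$, gives
\[
\liminf_n 2s\ip{f_n+\sigma_n\delta\chi_n,\delta v_n}\ge-Cs^2\qquad\text{for all }s\in\R.
\]
Hence the flux is solenoidal.

\textit{Part (iii).} We use \ref{H1} and \eqref{eq:small}, and test the flux with the null sequence $v_n^2\chi_n$. Up to errors $o(1)$,
\[
\theta\nn{v_n\delta\chi_n}^2\le\F_n(v_n\chi_n)=\ip{\sigma_n\delta\chi_n,\delta(v_n^2\chi_n)}=-\ip{v_nf_n,v_n\delta\chi_n}.
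\]
The Cauchy--Schwarz inequality gives \eqref{eq:cacc}.
\end{proof}

\begin{lemma}\label{le:Frecovery}
Let $(r_n)_n$ be admissible with limit $u$, and let $(\delta r_n)_n$ be diffuse. Then $(\sigma_n\delta r_n)_n$ has a corrector $(\chi_n)_n$ such that $(r_n+\chi_n)_n$ is an $\F$-recovery sequence for $u$. If $(\sigma_n\delta r_n)_n$ is solenoidal, then $(r_n)_n$ itself is an $\F$-recovery sequence.
\end{lemma}
\begin{proof}
For $f_n=\sigma_n\delta r_n$ we have $\G_n(v)=\F_n(r_n+v)-\F_n(r_n)$. Thus $(w_n)_n$ is asymptotically minimal exactly when $(r_n+w_n)_n$ is an $\F$-recovery sequence for $u$, and Lemma~\ref{le:corrector}(ii) applies. In the solenoidal case, $\F_n(r_n+\chi_n)\ge\F_n(r_n)+o(1)$.
\end{proof}

\section{Compactness and the sphere constraint}\label{sec:compactness}

We now assume \ref{H1}--\ref{H3}. Locality enters only through the next lemma.

\begin{lemma}[Chain rule for recovery sequences]\label{le:chain}
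Let $(r_n)_n$ be an admissible $\Pc$-recovery sequence for $u\in\D_b^k$. Then:
\begin{enumerate}[label=(\roman*)]
\item $|\delta r_n|^2\simeq0$;
\item $(f(r_n))_n$ is a $\Pc$-recovery sequence for $f(u)$, for every $f\in C^1(\R^k)$;
\item $(\delta r_n)_n$ is diffuse.
\end{enumerate}
\end{lemma}
\begin{proof}
Each component is a recovery sequence, so we start with $k=1$. Applying \ref{H3} to $u-t$ gives $\Pc(u)=\Pc(u\wedge t)+\Pc(u\vee t)$. Fix $\eta>0$ and let $f_i$ be the truncation to $[i\eta,(i+1)\eta]$, for the finitely many $i$ needed to cover the ranges of all $r_n$. By iteration, $\Pc(u)=\sum_i\Pc(f_i(u))$. The numbers $|\delta f_i(r_n)|$ are at most $\eta$ and add up to $|\delta r_n|$, so
\[
\sum_i\Pc_n(f_i(r_n))+\ip{|\delta r_n|,(|\delta r_n|-\eta)^+}\le\Pc_n(r_n)\longrightarrow\sum_i\Pc(f_i(u)).
\]
By the liminf-inequality, the second term tends to zero and each $(f_i(r_n))_n$ is a recovery sequence. Since $(r_n)_n$ is uniformly bounded and $\eta$ is arbitrary, the first fact gives (i).

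The second fact and \ref{P3} give (ii) for $k=1$, by piecewise affine interpolation. In particular, squares of admissible recovery sequences are recovery sequences. By polarization so are products. This proves (ii) for polynomials in $k$ variables, and then for $C^1$-functions by \ref{P3}.

Finally, if $(v_n)_n$ is null and $k=1$, then (ii) and \ref{P2} yield
\[
\nn{v_n\delta r_n}^2=\ip{\delta r_n,\overline{v_n^2}\,\delta r_n}=\Pc_n(r_n,v_n^2r_n)-\tfrac12\Pc_n(r_n^2,v_n^2)\to0.\qedhere
\]
\end{proof}

\begin{proposition}[Sphere-valued recovery sequences]\label{pr:sphere}
For every $m\in\D^3\cap L^2(\Om;\S^2)$ there are $m_n\in L^2(\Om;\S^2)$ with $m_n\to m$ and $\F_n(m_n)\to\F(m)$.
\end{proposition}
\begin{proof}
\textit{Step 1: The energies $\Pc_n$.} Let $(q_n)_n$ be an admissible $\Pc$-recovery sequence for $m$. Choose $f\in C^1(\R^3;\overline{B_1})$ with $f(p)=p/|p|$ for $|p|\ge1/2$, and $\psi\in C^1(\R^3)$ with $\psi=1$ on $B_{1/2}$ and $\psi=0$ on $\S^2$. By Lemma~\ref{le:chain}, $u_n:=f(q_n)$ is a recovery sequence for $m$, while $\psi(q_n)$ and $\psi(q_n)u_n$ are recovery sequences for $0$. Therefore
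\[
\psi(q_n(x))\,\delta u_n=\delta(\psi(q_n)u_n)-u_n(y)\,\delta\psi(q_n)\simeq0.
\]
Let $U_n:=\{|q_n|<1/2\}$, and let $Y_n$ be the set of pairs $(x,y)$ with $x\in U_n$ or $y\in U_n$. We have shown that $\mathbf 1_{Y_n}\delta u_n\simeq0$. Also $|U_n|\to0$, and $|u_n|=1$ outside $U_n$.

For $a\in B_{1/2}$ and $p\in\overline{B_1}\setminus\{a\}$, let $\pi_a(p)$ be the point where the ray from $a$ through $p$ meets $\S^2$. This is a Lipschitz function of $(p-a)/|p-a|$, uniformly in $a$. Hence $|\pi_a(p)-\pi_a(p')|\le C|p-p'|/|p-a|$. As $\int_{B_{1/2}}|p-a|^{-2}\dd a\le C$, Fubini's theorem gives
\[
\int_{B_{1/2}}\nn{\mathbf 1_{Y_n}\delta\pi_a(u_n)}^2\dd a\le C\nn{\mathbf 1_{Y_n}\delta u_n}^2\to0.
\]
The set $\{u_n=a\}$ is negligible for all but countably many $a$. So we can choose $a_n$ such that $r_n:=\pi_{a_n}(u_n)$ is defined almost everywhere and $\mathbf 1_{Y_n}\delta r_n\simeq0$. Since $r_n=u_n$ outside $U_n$, we obtain a sphere-valued $\Pc$-recovery sequence for $m$.

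\textit{Step 2: The energies $\F_n$.} By Lemmas~\ref{le:chain}(iii) and~\ref{le:Frecovery}, there is a small $(\chi_n)_n$ such that $r_n+\chi_n$ is an $\F$-recovery sequence and $\sigma_n\delta(r_n+\chi_n)$ is solenoidal. The sequence $w_n:=r_n\cdot\chi_n$ is small. By \eqref{eq:small}, $\delta(w_nr_n)\simeq\bar r_n\delta w_n$ and $\bar r_n\cdot\delta\chi_n\simeq\delta w_n$. Moreover $\bar r_n\cdot\delta r_n=0$, because $|r_n|=1$. Thus
\[
o(1)=\ip{\sigma_n\delta(r_n+\chi_n),\delta(w_nr_n)}=\F_n(w_n)+o(1),
\]
and $\delta w_n\simeq0$ by \ref{H1}. It follows that
\[
\lambda_n:=|r_n+\chi_n|^{-1}=(1+2w_n+|\chi_n|^2)^{-1/2}
\]
tends to $1$ uniformly and satisfies $\delta\lambda_n\simeq0$. The maps $m_n:=\lambda_n(r_n+\chi_n)$ then satisfy $\delta m_n\simeq\delta(r_n+\chi_n)$, which proves the claim.
\end{proof}

The next result shows that, after a rotation of the spins, the DMI is a continuous perturbation.

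\begin{theorem}[Compactness of the antisymmetric term]\label{th:gauge}
Along a subsequence, there are maps $R_n:\Om\to SO(3)$ with $(R_n-I)_n$ small, a symmetric matrix field $K\in L^1(\Om;\R^{3\times3})$ and a linear map $\B:\D\to L^1(\Om;\R^3)$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item We have $\|\B v\|_{L^1}\le C\Pc(v)^{1/2}$ for $v\in\D$, and
\[
\B f(v)=\sum_i\partial_if(v)\,\B v^i\qquad\text{for }v\in\D_b^k,\ f\in C^2(\R^k).
\]
\item For every admissible $\R^3$-valued sequence $(u_n)_n$ with limit $u$,
\begin{equation}\label{eq:gauge}
\E_n(u_n)-\F_n(R_nu_n)\to\Hc(u):=\int_\Om\sum_{k=1}^3\B u^k\cdot(e_k\times u)+Ku\cdot u-|u|^2\tr K\dd x.
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
\textit{Step 1: The rotations.} By \ref{H2}, $(b_n)_n$ is diffuse. Along a subsequence, $g_n\rightharpoonup g$ in $L^1$ and $(b_n)_n$ has an $\R^3$-valued corrector. Let $(\chi_n)_n$ be any such corrector, with flux $j_n=b_n+\sigma_n\delta\chi_n$. Let $R_n(x)$ be the exponential of the skew map $p\mapsto\chi_n(x)\times p$. Then
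\[
|(\delta R_n)p-\delta\chi_n\times p|\le C\|\chi_n\|_{L^\infty}|\delta\chi_n||p|,
\]
so that $\delta(R_nu_n)\simeq\delta u_n+\delta\chi_n\times\bar u_n$. We insert $b_n=j_n-\sigma_n\delta\chi_n$ into \eqref{eq:Hb} and complete the square:
\begin{equation}\label{eq:square}
\E_n(u_n)=\F_n(R_nu_n)+2\ip{j_n,\delta u_n\times\bar u_n}-\ip{\sigma_n\delta\chi_n\times\bar u_n,\delta\chi_n\times\bar u_n}+o(1).
\end{equation}

\textit{Step 2: The anisotropy.} Define
\begin{equation}\label{eq:Kn}
K_n^{kl}(x):=-\int_\Om b_n^k\,\delta\chi_n^l\,|J_n|\dd y .
\end{equation}
Since $\int_U|K_n|\le C(\int_Ug_n)^{1/2}$ for measurable $U$, a subsequence converges weakly in $L^1$. Let $K$ be the symmetric part of the limit. For admissible $(\varphi_n)_n$, testing $j_n^k$ with $\varphi_n\chi_n^l$ and using \eqref{eq:small} gives
\[
\ip{\sigma_n\delta\chi_n^k,\varphi_n\delta\chi_n^l}=\int_\Om\varphi_nK_n^{kl}\dd x+o(1).
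\]
In the last inner product of \eqref{eq:square} we may replace $\bar u_n$ by $u_n$, again by \eqref{eq:small}. Taking for $\varphi_n$ the entries of $|u_n|^2I-u_n\otimes u_n$, we see that this inner product tends to $\int_\Om|u|^2\tr K-Ku\cdot u\dd x$.

\textit{Step 3: The Lifshitz invariant.} For scalar admissible sequences with limits $u,v\in\D_b$, consider $I_n:=2\ip{j_n,\bar u_n\delta v_n}\in\R^3$. By Lemma~\ref{le:divcurl}, it depends only on $(u,v)$, up to $o(1)$. Choosing a recovery sequence for $v$ and using \eqref{eq:cacc}, we get
\begin{equation}\label{eq:Ibound}
\limsup_n|I_n|\le C\|u\|_{L^2(g\dd x)}\Pc(v)^{1/2}.
\end{equation}
Take a countable subset of $\D_b$ that is dense for each of the two seminorms on the right. Along a diagonal subsequence, $I_n$ converges for $u,v$ in this set. By \eqref{eq:Ibound} it then converges for all $u,v\in\D_b$, to a bilinear map $I(u,v)$.

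Let $X$ be the closure of $\D_b$ in $L^2(g\dd x)$. By the Riesz theorem, $I(u,v)=\int_\Om u\,\beta(v)g\dd x$ for a unique $\beta(v)\in X^3$. The map $\B v:=g\beta(v)$ satisfies the bound in (i) and extends to $\D$. Together with \eqref{eq:square} and Step~2, this proves (ii).

For the chain rule, let $(r_n)_n$ be an admissible $\Pc$-recovery sequence for $v\in\D_b^k$. By Taylor's formula,
\[
\Big|\bar u_n\,\delta f(r_n)-\sum_i\overline{u_n\partial_if(r_n)}\,\delta r_n^i\Big|\le C|\delta r_n|^2 .
\]
Lemma~\ref{le:chain}(i) gives $I(u,f(v))=\sum_iI(u\,\partial_if(v),v^i)$. Hence the components of $\beta(f(v))-\sum_i\partial_if(v)\beta(v^i)$ are orthogonal to $X$. They also belong to $X$, because $\D_b$ is an algebra, and so they vanish.
\end{proof}

\section{\texorpdfstring{$\Gamma$-convergence of $\E_n$}{Gamma-convergence}}\label{sec:gamma}

With $\Hc$ from \eqref{eq:gauge}, set $\E:=\F+\Hc$ on $\D_b^3$ and $\E:=+\infty$ on $L^2(\Om;\S^2)\setminus\D^3$.

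\begin{theorem}[$\Gamma$-convergence and convergence of torques]\label{th:Gamma}
Assume \ref{H1}--\ref{H3}. Along the subsequence of Theorem~\ref{th:gauge}:
\begin{enumerate}[label=(\roman*)]
\item The functionals $\E_n$ $\Gamma$-converge to $\E$ on $L^2(\Om;\S^2)$.
\item Every $\varphi\in\D_b^3$ is the limit of an admissible sequence $(\psi_n)_n$ such that
\[
\E_n(m_n,\psi_n\times m_n)\to\E(m,\varphi\times m)
\]
whenever $m_n\to m$ in $L^2(\Om;\S^2)$ and $\sup_n\E_n(m_n)<\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}[Form of the limit and variants]\label{rm:form}
If $C^2(\overline\Om)\subset\D$, the chain rule gives
\begin{equation}\label{eq:Bsmooth}
\B v=\sum_id_i\,\partial_iv\quad\text{for }v\in C^2(\overline\Om),\qquad d_i:=\B x_i .
\end{equation}
So $\Hc$ is the intrinsic form of the lower order terms in \eqref{eq:classical}. If $D_n=0$, we can take $R_n=I$ and $\Hc=0$, and no further subsequence is needed. Terms that are continuous on $L^2(\Om;\S^2)$, such as the stray field energy, may be added in (i).

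The proof only applies pointwise operations to recovery sequences. It therefore remains valid if, for each $n$, functions are required to be constant on the cells of a finite partition of $\Om$. This covers Heisenberg models on arbitrary finite graphs.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:Gamma}]
\textit{Liminf-inequality.} Let $m_n\to m$, and take a subsequence along which $\E_n(m_n)$ tends to its lower limit, supposed finite. Then $m\in\D_b^3$. Replacing the remaining terms by those of a recovery sequence, we may assume that $(m_n)_n$ is admissible. Since $R_nm_n\to m$, the claim follows from \eqref{eq:gauge} and the scalar liminf-inequality for $\F_n$.

\textit{Recovery sequence.} If $(m_n)_n$ is given by Proposition~\ref{pr:sphere}, then $R_n^{-1}m_n$ is sphere-valued and admissible. By \eqref{eq:gauge}, $\E_n(R_n^{-1}m_n)\to\E(m)$.

\textit{Torques.} By Lemmas~\ref{le:chain}, \ref{le:Frecovery} and~\ref{le:corrector}(iii), $\varphi$ has an admissible $\F$-recovery sequence $(\varphi_n)_n$ with $\sigma_n\delta\varphi_n$ diffuse and solenoidal. Put $\psi_n:=R_n^{-1}\varphi_n$ and $u_n:=R_nm_n$. Then $R_n(\psi_n\times m_n)=\varphi_n\times u_n$, and polarization of \eqref{eq:gauge} yields
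\[
\E_n(m_n,\psi_n\times m_n)=\F_n(u_n,\varphi_n\times u_n)+\Hc(m,\varphi\times m)+o(1).
\]
Since $\delta u_n\cdot(\bar\varphi_n\times\delta u_n)=0$, we have
\[
\F_n(u_n,\varphi_n\times u_n)=\ip{\sigma_n\delta\varphi_n,\bar u_n\times\delta u_n}.
\]
By Lemma~\ref{le:divcurl}, this changes by $o(1)$ if $u_n$ is replaced by an admissible $\F$-recovery sequence for $m$. For such a sequence the left-hand side tends to $\F(m,\varphi\times m)$ by \ref{P2}.
\end{proof}

Fix a damping constant $\alpha\ge0$. A weak solution of the Landau--Lifshitz--Gilbert equation for $\E_n$ is a sphere-valued $m\in H^1(0,T;L^2(\Om;\R^3))$ with essentially bounded energy such that
\begin{equation}\label{eq:LLG}
\int_\Om(\partial_tm-\alpha\,m\times\partial_tm)\cdot\psi\dd x=2\E_n(m,\psi\times m)\quad\text{for a.e. }t,
\end{equation}
for each bounded $\psi$ with $\Pc_n(\psi)<\infty$. Time-independent solutions are the critical points. The same definitions apply to $\E$, with $\psi\in\D_b^3$.

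\begin{corollary}[Equilibria and dynamics]\label{cor:LLG}
In the setting of Theorem~\ref{th:Gamma}, let $m_n$ be weak solutions for $\E_n$ with $\operatorname{ess\,sup}_t\E_n(m_n(t))$ and $\|\partial_tm_n\|_{L^2((0,T)\times\Om)}$ bounded. If $m_n(t)\to m(t)$ in $L^2$ for every $t$, then $m$ is a weak solution for $\E$. In particular, $L^2$-limits of critical points with bounded energy are critical points.
\end{corollary}
\begin{proof}
Take $\psi=\psi_n$ in \eqref{eq:LLG} and integrate against a bounded function of $t$. The left-hand side converges because $\partial_tm_n\rightharpoonup\partial_tm$ in $L^2$. The right-hand side converges by Theorem~\ref{th:Gamma}(ii) and dominated convergence.
\end{proof}

We now show that \ref{H3} cannot be replaced by a weaker condition on the scalar limit.

\begin{theorem}[Necessity of locality]\label{th:necessity}
Let $\Pc$ be the $\Gamma$-limit on $L^2(\Om)$ of exchange energies $\Pc_n$ with nonnegative kernels. The following are equivalent.
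\begin{enumerate}[label=(\alph*)]
\item The form $\Pc$ is local.
\item Whenever exchange energies with nonnegative kernels $\Gamma$-converge to $\Pc$ on $L^2(\Om)$, they also $\Gamma$-converge to $\Pc$ on $L^2(\Om;\S^2)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition~\ref{pr:sphere} shows that (a) implies (b). For the converse, we approximate $\Pc$ by finite networks and insert an extra spin in each bond. This is invisible to scalar functions but not to sphere-valued ones.

\textit{Step 1: A second approximating sequence.} The continuous forms
\[
\Pc^\lambda(u):=\min_v\big(\Pc(v)+\lambda\|u-v\|_{L^2}^2\big)=\lambda(u-U_\lambda u,u)_{L^2}
\]
increase to $\Pc$ as $\lambda\to\infty$. Here $U_\lambda u$ is the minimizer. The operator $U_\lambda$ is self-adjoint and fixes constants, and it preserves positivity by \ref{P1}.

Let $(u^{(k)})_k$ be dense in $\D$. For each $n$, choose a finite partition $(C_i)_i$ of $\Om$ into sets of positive measure and diameter at most $1/n$, with averaging projection $\Pi_n$. We take it so fine that $\Pc^n(\Pi_nu^{(k)})\le\Pc(u^{(k)})+1/n$ for $k\le n$. If $u_{C_i}$ is the mean of $u$ on $C_i$, then
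\[
\Pc^n(\Pi_nu)=\sum_{i<j}c_{ij}|u_{C_i}-u_{C_j}|^2,\qquad c_{ij}:=n(U_n\mathbf 1_{C_i},\mathbf 1_{C_j})_{L^2}\ge0 .
\]
Choose disjoint sets $Z_{ij}\subset\Om$ of positive measure, and define
\begin{align*}
\Pc_n'(u)&:=\sum_{i<j}2c_{ij}\fint_{C_i}\fint_{C_j}\fint_{Z_{ij}}|u(x)-u(z)|^2+|u(y)-u(z)|^2\dd z\dd y\dd x,\\
\mu_n&:=\sum_{i<j}\frac{c_{ij}}{|C_i||C_j|}\,\mathbf 1_{C_i\times C_j}\dd x\dd y .
\end{align*}
Then $\Pc'_n$ is an exchange energy with a bounded nonnegative kernel, and
\[
\Pc_n'(u)\ge\int|\delta u|^2\dd\mu_n\ge\Pc^\lambda(\Pi_nu)\qquad\text{for }n\ge\lambda.
\]
So both $\Pc_n'$ and $u\mapsto\int|\delta u|^2\dd\mu_n$ satisfy the liminf-inequality with limit $\Pc$.

Now redefine $\Pi_nu^{(k)}$ on $Z_{ij}$ as the midpoint of its values on $C_i$ and $C_j$. If the $Z_{ij}$ are small enough, then for $k\le n$ the change is at most $1/n$ in $L^2$, and the new function has energy $\Pc_n'$ at most $\Pc(u^{(k)})+2/n$. By density and lower semicontinuity of the upper $\Gamma$-limit, $\Pc_n'$ $\Gamma$-converges to $\Pc$ on $L^2(\Om)$.

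\textit{Step 2: An inequality for $\Pc$.} For $p,q,h\in\S^2$,
\[
2|p-h|^2+2|q-h|^2\ge8-4|p+q|\ge|p-q|^2+\tfrac1{16}|p-q|^4 .
\]
Let $u\in\D$ with $|u|\le1$, and $m:=(\cos u,0,\sin u)$. By (b) there are sphere-valued $m_n\to m$ with $\Pc_n'(m_n)\to\Pc(m)$. The inequality above and Step~1 force $\int|\delta m_n|^2\dd\mu_n\to\Pc(m)$ and $\int|\delta m_n|^4\dd\mu_n\to0$. The latitudes $u_n:=\arcsin(m_n\cdot e_3)$ converge to $u$. Since $|\delta u_n|$ is bounded by the geodesic distance, $|\delta u_n|^2\le|\delta m_n|^2+C|\delta m_n|^4$. Therefore
\begin{equation}\label{eq:trig}
\Pc(u)\le\Pc(\cos u)+\Pc(\sin u).
\end{equation}

\textit{Step 3: Locality.} Let $(r_n)_n$ be a recovery sequence for $u$ with respect to $\Pc_n$, with $|r_n|\le1$. For real $k$ with $|k|\le1$,
\[
\Pc_n(\cos kr_n)+\Pc_n(\sin kr_n)+\tfrac{k^4}{24}\nn{|\delta r_n|^2}^2\le k^2\Pc_n(r_n)\to\Pc(ku).
\]
By \eqref{eq:trig} for $ku$, we conclude that $|\delta r_n|^2\simeq0$ and that $\cos kr_n$ and $\sin kr_n$ are recovery sequences. The closed subspace in \ref{P3} thus contains the derivatives of $\cos ks$ and $\sin ks$ with respect to $k$ at $k=0$. Hence it contains all polynomials, and all of $C^1([-1,1])$.

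If $f,\tilde f\in C^1([-1,1])$ have disjoint supports, then $|\delta f(r_n)\,\delta\tilde f(r_n)|\le C|\delta r_n|^4$. By \ref{P2}, $\Pc(f(u),\tilde f(u))=0$. Let first $f$ tend to $s^+$ and then $\tilde f$ to $s^-$, uniformly and with bounded derivatives. The compositions converge weakly in $\D$, so $\Pc(u^+,u^-)=0$. Scaling and truncation remove the restriction $|u|\le1$.
\end{proof}

\section{Homogenization formulas}\label{sec:formulas}

We verify \ref{H3} and identify the limit in two settings. In both,
\begin{equation}\label{eq:moments}
h_n(x):=\int_\Om|J_n||y-x|^2\dd y\ \text{ is equi-integrable},\qquad \iint_{|x-y|>\eta}|J_n|\to0\quad\text{for all }\eta>0 .
\end{equation}
Then Lipschitz functions are admissible as constant sequences, each $\delta x_i$ is diffuse, and
\begin{equation}\label{eq:taylor}
\delta u\simeq\sum_i\overline{\partial_iu}\,\delta x_i\simeq\sum_i\partial_iu\,\delta x_i\qquad\text{for }u\in C^2(\overline\Om).
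\end{equation}

\begin{lemma}\label{le:smooth}
Assume \ref{H1} and \eqref{eq:moments}, and let $\F_n$ $\Gamma$-converge to $\F$. Let $(\zeta_n^i)_n$ be correctors of $\sigma_n\delta x_i$, with fluxes $j_n^i$. Along a subsequence, $A_n^{ik}:=\int_\Om j_n^i\,\delta x_k|J_n|\dd y$ converges weakly in $L^1(\Om)$ to some $A^{ik}$, and
\[
\F(u)=\int_\Om A\nabla u\cdot\nabla u\dd x\qquad\text{for }u\in C^2(\overline\Om).
\]
\end{lemma}
\begin{proof}
Correctors exist by Lemma~\ref{le:Frecovery}, and $(A_n)_n$ is equi-integrable by the Cauchy--Schwarz inequality. Let $u_n:=u+\sum_i\partial_iu\,\zeta_n^i$. By \eqref{eq:small} and \eqref{eq:taylor}, $\sigma_n\delta u_n\simeq\sum_i\overline{\partial_iu}\,j_n^i$, which is diffuse and solenoidal by Lemma~\ref{le:divcurl}. So $(u_n)_n$ is a recovery sequence by Lemma~\ref{le:Frecovery}. Since $u_n-u$ is null and $j_n^i\delta u$ is symmetric,
\[
\F(u)=\lim_n\ip{\sigma_n\delta u_n,\delta u}=\lim_n\sum_i\ip{\partial_iu\,j_n^i,\delta u}=\lim_n\int_\Om A_n\nabla u\cdot\nabla u\dd x.\qedhere
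\]
\end{proof}

\begin{theorem}[Arbitrary microstructures]\label{th:nonperiodic}
Assume \ref{H1}, \ref{H2} and \eqref{eq:moments}, with $h_n\le\Lambda$. Suppose that $|J_n(x,y)|\ge c\rho_n(y-x)/|y-x|^2$, where $c>0$ and the $\rho_n$ are radial probability densities concentrating at the origin. Then $(\E_n)_n$ is equi-coercive on $L^2(\Om;\S^2)$. A subsequence satisfies \ref{H3} and $\Gamma$-converges to \eqref{eq:classical}, with domain $H^1(\Om;\S^2)$. The matrix field $A$ is bounded and uniformly elliptic, $d_i\in L^2$ and $K\in L^1$.
\end{theorem}
\begin{proof}
By \cite[Theorem~1.2]{Pon04}, the lower bound on $|J_n|$ implies that a sequence with $\|u_n\|_{L^2}+\Pc_n(u_n)$ bounded is precompact in $L^2(\Om)$, with limit points in $H^1(\Om)$. This gives equi-coercivity. After passing to a subsequence, it also gives $\D\subset H^1(\Om)$, and the inclusion is continuous by the closed graph theorem. By \eqref{eq:taylor}, $\Pc(u)\le\Lambda\|\nabla u\|_{L^2}^2$ on $C^2(\overline\Om)$. Hence $\D=H^1(\Om)$, with equivalent norms.

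Insert $\lambda^{-1}\varphi(x)\sin(\lambda p\cdot x)$, with $\varphi\in C_c^\infty(\Om)$, into Lemma~\ref{le:smooth} and let $\lambda\to\infty$. This shows that the symmetric part of $A$ is bounded and uniformly elliptic, so the formula for $\F$ extends to $H^1(\Om)$. The same argument with $|J_n|$ in place of $J_n$ represents $\Pc$, and proves \ref{H3}. Now Theorem~\ref{th:Gamma} applies. The same test functions in \eqref{eq:Bsmooth} give $\|\varphi d_i\|_{L^1}\le C\|\varphi\|_{L^2}$. Thus $d_i\in L^2$, and \eqref{eq:Bsmooth} extends to $H^1(\Om)$.
\end{proof}

Next, let $(\Sigma,\mathbb P)$ be a complete probability space with a jointly measurable, measure-preserving, ergodic action $(\tau_z)_{z\in\R^3}$. A measurable function $f$ on $\Sigma\times\R^3\times\R^3$ is \emph{stationary} if $f(\omega,x+z,y+z)=f(\tau_z\omega,x,y)$. We write $\M[f]:=\mathbb E\int_{\R^3}f(\omega,0,y)\dd y$ and $\xi:=y-x$. Let $J$ be stationary and symmetric, let $D$ be stationary and antisymmetric with $D=0$ where $J=0$, and assume
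\begin{equation}\label{eq:random}
\M\big[|J||\xi|^2\big]<\infty,\qquad\M\big[|D|^2/|J|\big]<\infty .
\end{equation}
Let $\E_\ep$ be the energy with kernels $\ep^{-5}J(\omega,x/\ep,y/\ep)$ and $\ep^{-4}D(\omega,x/\ep,y/\ep)$.

The antisymmetric stationary functions with $\M[|J|f^2]<\infty$ form a Hilbert space $L^2_J$. Let $\Lp$ be the closure of its elements of the form $\delta\phi:=\phi(\tau_y\omega)-\phi(\tau_x\omega)$ with $\phi:\Sigma\to\R$ bounded.

\begin{theorem}[Degenerate random media]\label{th:random}
Assume \eqref{eq:random}. Suppose that $J\ge0$ or, more generally, that \ref{H1} holds almost surely for small $\ep$ with a fixed $\theta$. For $s\in\S^2$ and $X\in\R^{3\times3}$, set
\begin{equation}\label{eq:cell}
f_{\rm hom}(s,X):=\min_{v\in(\Lp)^3}\M\big[J|X\xi+v|^2+(X\xi+v)\cdot(s\times D)\big].
\end{equation}
This is the density of \eqref{eq:classical} with constant coefficients, where $A$ and $K$ are positive semidefinite and $\sum_ip_id_i=0$ for $p\in\ker A$. Almost surely, $\E_\ep$ $\Gamma$-converges on $L^2(\Om;\S^2)$ to $\int_\Om f_{\rm hom}(m,\nabla m)\dd x$. The limit is finite exactly when the components of $m$ belong to
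\[
H_A:=\{u\in L^2(\Om):A\nabla u\in L^2(\Om;\R^3)\}.
\]
\end{theorem}

If $A$ is singular, the density involves only derivatives in directions of the range of $A$, and the integral is understood accordingly.

\begin{proof}
\textit{Step 1: Averages.} By the ergodic theorem \cite[Theorem~7.2]{JKO94}, if $\phi\in L^1(\Sigma)$ then almost surely $\phi(\tau_{x/\ep}\omega)\rightharpoonup\mathbb E\phi$ in $L^1_{\rm loc}(\R^3)$. Hence, if $\M[|f|]<\infty$, then almost surely
\begin{equation}\label{eq:ergodic}
\ep^{-3}\int f(\omega,x/\ep,y/\ep)\dd y\rightharpoonup\M[f]\quad\text{in }L^1(\Om).
\end{equation}
Applying this to $|f|\mathbf 1_{|\xi|>N}$, $N\in\mathbb N$, shows that the pairs with $|x-y|>\eta$ contribute $o(1)$ in $L^1$. So the integral in \eqref{eq:ergodic} may be taken over $\R^3$ or over $\Om$. We will use \eqref{eq:ergodic} and Lemma~\ref{le:solenoidal} for countably many functions only.

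Fix a typical $\omega$ and $\ep_n\to0$, and pass to a subsequence along which $\Pc_n$ and $\F_n$ $\Gamma$-converge. By \eqref{eq:ergodic}, both \ref{H2} and \eqref{eq:moments} hold. For $f\in L^2_J$, the sequence $f_n:=\ep_nf(\omega,x/\ep_n,y/\ep_n)$ is diffuse.

\textit{Step 2: Correctors.} Testing \ref{H1} with $\ep\phi(\tau_{x/\ep}\omega)$ gives $\M[Jv^2]\ge\theta\M[|J|v^2]$ on $\Lp$. Let $\sigma:=\operatorname{sign}J$ and $b:=D/(2|J|)$, and let $f$ be one of the six functions $\sigma\xi_i$, $b^k$. By the Lax--Milgram lemma, there is a unique $v[f]\in\Lp$ such that $j:=f+\sigma v[f]$ is orthogonal to $\Lp$.

For $\psi\in C_c^\infty(\Om)$ and admissible $(v_n)_n$, we claim that
\begin{equation}\label{eq:interior}
\ip{j_n,\delta(\psi v_n)}\to0 .
\end{equation}
Indeed, after extension of $\psi v_n$ by zero, the corresponding integral over $\R^6$ vanishes by Lemma~\ref{le:solenoidal}. The pairs joining the support of $\psi$ to $\R^3\setminus\Om$ contribute $o(1)$, by Step~1 and the Cauchy--Schwarz inequality.

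If $(v_n)_n$ is null, write $\delta v_n=\delta(\psi v_n)+(1-\bar\psi)\delta v_n-\bar v_n\delta\psi$. We obtain $\limsup_n|\ip{j_n,\delta v_n}|\le C\|1-\psi\|_{L^2(\Om)}$, so $(j_n)_n$ is solenoidal. Choose bounded $\phi_k$ with $\delta\phi_k\to v[f]$. If $k_n\to\infty$ slowly, then $\chi_n(x):=\ep_n\phi_{k_n}(\tau_{x/\ep_n}\omega)$ is small and $\delta\chi_n\simeq v[f]_n$. It is therefore a corrector of $(f_n)_n$.

\textit{Step 3: The scalar limit.} Let $j^i:=\sigma(\xi_i+v[\sigma\xi_i])$. With the correctors of Step~2, Lemma~\ref{le:smooth} holds with the constant matrix $A^{ik}=\M[|J|j^i\xi_k]$. By orthogonality, $A$ is symmetric and
\[
Ap\cdot p=\min_{v\in\Lp}\M[J(p\cdot\xi+v)^2].
\]
Let $(u_n)_n$ be an admissible $\Pc$-recovery sequence for $u\in\D_b$. By \eqref{eq:taylor}, \eqref{eq:ergodic} and \eqref{eq:interior},
\[
\Big|\int_\Om u\,(A\nabla\psi)\cdot e_i\dd x\Big|=\lim_n|\ip{j_n^i,\bar u_n\delta\psi}|=\lim_n|\ip{j_n^i,\bar\psi\,\delta u_n}|\le C\|\psi\|_{L^2}\Pc(u)^{1/2}.
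\]
With \ref{P1}, this gives $\D\subset H_A$. Since $A$ is constant and $\Om$ is Lipschitz, $C^2(\overline\Om)$ is dense in $H_A$ by localization, translation and mollification. As $\D$ is complete, we conclude that $\D=H_A$ and that $\F(u)=\int_\Om A\nabla u\cdot\nabla u\dd x$ on $\D$. The same argument for $|J|$ represents $\Pc$ and proves \ref{H3}.

\textit{Step 4: The constrained limit.} We apply Theorems~\ref{th:gauge} and~\ref{th:Gamma} with the correctors of Step~2. Put $v_b:=(v[b^k])_k$ and $j_b:=b+\sigma v_b$. By \eqref{eq:Kn}, the definition of $\B$ and \eqref{eq:ergodic},
\[
K=-\M[|J|\,b\otimes v_b]=\M[J\,v_b\otimes v_b],\qquad d_i=2\M[|J|\,j_b\,\xi_i].
\]
For $p\in\ker A$ we have $\Pc(p\cdot x)=0$, hence $\sum_ip_id_i=\B(p\cdot x)=0$. So \eqref{eq:Bsmooth} extends to $H_A$, and the limit is \eqref{eq:classical}. It does not depend on the subsequence, so the whole family converges.

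Finally, for $p,e\in\R^3$, substituting $b=j_b-\sigma v_b$ and completing the square gives
\[
\min_{v\in\Lp}\M\big[J(p\cdot\xi+v)^2+(e\cdot D)(p\cdot\xi+v)\big]=Ap\cdot p+\sum_ip_i\,d_i\cdot e-Ke\cdot e .
\]
Take $p=X^Te_k$ and $e=e_k\times s$, and sum over $k$. Since $\sum_kK(e_k\times s)\cdot(e_k\times s)=\tr K-Ks\cdot s$, this identifies \eqref{eq:cell} with the density of \eqref{eq:classical}.
\end{proof}

\begin{remark}[The periodic case]
For $J\ge0$, the proof works for all $\omega$ in a translation-invariant set of full measure. If $\Sigma=\R^3/\Z^3$, it thus works for every $\omega$. In the notation of \cite{GHS25}, let $J$ be the symmetric part of $a(x,y)\rho(\xi)/|\xi|^2$ and $D$ the antisymmetric part of $\kappa(x,y)\nu(\xi)/|\xi|$. The hypotheses of that paper imply \eqref{eq:random}, by convexity of $|D|^2/J$. If the columns of $X$ are tangent at $s$, then so is the minimizer in \eqref{eq:cell}. We recover the tangential cell formula of \cite[Theorem~5.1]{GHS25}. The lower bounds on $a$ and $\rho$ assumed there are needed only for equi-coercivity and for the invertibility of $A$.
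\end{remark}

\section{Universality of exchange energies}\label{sec:universal}

We now drop \ref{H1}--\ref{H3}. Each kernel in this section is bounded, but no bound is uniform in $n$.

\begin{theorem}[Universality]\label{th:universal}
Let $F:L^2(\Om;\S^2)\to[0,+\infty]$, and let $\ep_n>0$ tend to zero.
\begin{enumerate}[label=(\roman*)]
\item \textbf{(Chiral case)} Fix arbitrary symmetric kernels $J_n\in L^\infty(\Om^2)$. The functional $F$ is lower semicontinuous and even if and only if there are $c_n\in\R$ and symmetric $\kappa_n\in L^\infty(\Om^2)$, vanishing for $|x-y|\ge\ep_n$, such that $\E_n+c_n$ $\Gamma$-converges to $F$ for
\[
D_n(x,y)=\kappa_n(x,y)(y-x).
\]
\item \textbf{(Exchange case)} The functional $F$ is lower semicontinuous and $O(3)$-invariant if and only if there are $c_n\in\R$ and symmetric $J_n\in L^\infty(\Om^2)$, vanishing for $|x-y|\ge\ep_n$, such that $\F_n+c_n$ $\Gamma$-converges to $F$.
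\end{enumerate}
If $F$ has compact sublevel sets, the approximating sequences can be chosen equi-coercive.
\end{theorem}

\begin{remark}[Consequences]
In the model of \cite{GHS25}, take $a\equiv1$, and let $\rho$ and $\nu$ be multiples of $|\xi|^2\mathbf 1_{B_1}$ and $|\xi|\xi\mathbf 1_{B_1}$. Then \ref{H1} and \ref{H3} hold. By (i), changing only the scalar coefficient $\kappa$ produces every nonnegative, even, lower semicontinuous functional. In particular, \ref{H2} cannot be omitted from Theorem~\ref{th:Gamma}. By (ii), short-range frustrated exchange alone can produce the Faddeev--Skyrme energy, the total variation, or a fractional Sobolev energy.
\end{remark}

Let $\Gr:=\{\pm I\}$ in the chiral case and $\Gr:=O(3)$ in the exchange case. We first treat finitely many spins. Fix $\eta>0$. A \emph{spin} is a variable $t_\alpha\in\S^2$ with a fixed position $x_\alpha\in\Om$; different spins may share a position. A \emph{network} is a constant plus a finite linear combination of terms
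\[
(x_\beta-x_\alpha)\cdot(t_\beta\times t_\alpha)\quad\text{(chiral case)},\qquad t_\alpha\cdot t_\beta\quad\text{(exchange case)},
\]
with $\alpha\ne\beta$ and $|x_\alpha-x_\beta|<\eta$. A function of finitely many spins $t$ is \emph{representable} if it is a uniform limit of functions $\min_hH(t,h)$, where $H$ is a network and $h$ is a finite family of auxiliary spins.

Representable functions are continuous. They are preserved by sums, nonnegative multiples, partial minimization and uniform limits. We will also use the following \emph{penalty principle}. Let $W(t,h)$ and $Z(t,h)\ge0$ be representable, and let $V(t)$ be continuous. Suppose that for each $t$ the set $\{h:Z(t,h)=0\}$ is nonempty, and that $W(t,h)=V(t)$ on it. Then $V$ is representable. Indeed, $\min_h(W+\lambda Z)$ increases to $V$ as $\lambda\to\infty$ by compactness, and the convergence is uniform by Dini's theorem. We refer to this as imposing the constraint $Z=0$. Finitely many constraints are imposed by adding them.

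\begin{lemma}\label{le:finite}
Every continuous $\Gr$-invariant function of finitely many spins is representable.
\end{lemma}
\begin{proof}
\textit{Step 1: Exchange from the DMI.} In the chiral case, let $t,t'$ have the same position $x$. We show that $\pm t\cdot t'$ and $(e\cdot t)^2$ are representable, for any unit vector $e$.

Complete $e$ to an orthonormal basis $e,e',e''$. For small $\ell$, place a spin $h$ at $x+\ell e$, and two more at $x+\ell e+\ell e'$ and $x+\ell e+\ell e''$. Coupling the last two only to $h$ and minimizing over them produces $-|e'\times h|-|e''\times h|$. For $c\in\{0,\pm1\}$ and $w:=e\times(t+ct')$, the function $h\cdot w$ is a network. Hence
\[
\min_{h\in\S^2}\Big(\lambda^2\big(2-|e'\times h|-|e''\times h|\big)-\lambda h\cdot w\Big)
\]
is representable. Let $h_\perp$ be the part of $h$ orthogonal to $e$. The factor of $\lambda^2$ is at least $|h_\perp|^2/2$, and equals $|h_\perp|^2/2+O(|h_\perp|^4)$. Since $w\perp e$, the minimum is at least $-|w|^2/2$. The choice $h_\perp=w/\lambda$ shows that it converges uniformly to this value as $\lambda\to\infty$.

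For $c=0$ we obtain $((e\cdot t)^2-1)/2$. For $c=\pm1$, summing over $e=e_1,e_2,e_3$ gives $-|t\pm t'|^2=-2\mp2t\cdot t'$.

\textit{Step 2: Spins at one position.} In this step all spins share one position, and both cases are treated together. A \emph{vector} is a fixed linear combination of spins. Inner products of vectors are representable. In particular, we can impose any linear relation $u=0$, by means of $|u|^2$. With two new spins $h,h'$, the \emph{free vector} $\lambda(h+h')$ ranges over the closed ball of radius $2\lambda$.

We can also impose $u\perp v$ for two vectors. Take four new spins and a large $\lambda$, and impose
\[
u=\lambda(h_1-h_2)=\lambda(h_3-h_4),\qquad v=\lambda(h_1-h_3).
\]
Then $0=|h_1|^2-|h_2|^2-|h_3|^2+|h_4|^2=2u\cdot v/\lambda^2$. Conversely, if $u\perp v$, a solution is given by the four points $w+(\pm u\pm v)/(2\lambda)$, where $w\perp u,v$ and $|w|^2=1-(|u|^2+|v|^2)/(4\lambda^2)$.

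Introduce three spins $f_1,f_2,f_3$ and impose that they are mutually orthogonal. In the chiral case, use Step~1 to impose in addition
\[
e_b\cdot f_a=0\ \ (a\ne b),\qquad \sqrt3\,h=f_1+f_2+f_3,\qquad (e_1-e_2)\cdot h=(e_2-e_3)\cdot h=0,
\]
with a new spin $h$. In both cases, the constraints say that the matrix $O$ with columns $f_a$ belongs to $\Gr$.

A \emph{register} is a triple of free vectors $p_1,p_2,p_3$ subject to $p_a\perp f_b$ and $p_a-p_b\perp f_a+f_b$ for $a\ne b$. This means that $p_a=sf_a$ for one real number $s$, which can range over as large an interval as we like. For three registers with values $s,s',s''$ and a spin $t$, we have
\begin{align*}
t=p_1+p_2'+p_3''&\iff(s,s',s'')=O^Tt,\\
p_1''=\gamma p_1+\gamma'p_1'+\gamma''f_1&\iff s''=\gamma s+\gamma's'+\gamma'',\\
p_1+p_2''\perp p_1'-f_2&\iff s''=ss'.
\end{align*}
Let $V$ be a $\Gr$-invariant polynomial in $t=(t_1,\dots,t_N)$. Finitely many of these constraints, which can be satisfied for every $t$, force the value of a final register to be $V(O^Tt_1,\dots,O^Tt_N)=V(t)$. This value is the inner product $f_1\cdot p_1$, so $V$ is representable by the penalty principle. Invariant polynomials are dense in the continuous invariant functions, by the Stone--Weierstrass theorem and averaging over $\Gr$.

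\textit{Step 3: Different positions.} Let $t,t'$ have positions $x,x'$ with $0<|x-x'|<\eta$. We claim that $|t-t'|^2$ is representable. Only the chiral case needs a proof. Write $e:=(x'-x)/|x'-x|=e'\times e''$ with orthonormal $e',e''$. Take free vectors $u$ at $x$ and $u'$ at $x'$. By Step~2 we may impose $u=(t\cdot e_a)e'$ and $u'=(t'\cdot e_a)e''$, since the squared errors are even functions. The network $-e\cdot(u\times u')$ then equals $-(t\cdot e_a)(t'\cdot e_a)$. Summing over $a$ proves the claim.

Since $\Om$ is connected, each given spin can be joined to a fixed point $x_0\in\Om$ by a chain of new spins with consecutive distances less than $\eta$. We impose equality along the chains and apply Step~2 to the copies at $x_0$.
\end{proof}

\begin{lemma}\label{le:realize}
Let $\Phi:L^2(\Om;\R^3)\to\R$ be $\Gr$-invariant and Lipschitz on bounded sets, let $S\subset L^2(\Om;\S^2)$ be finite, and let $\eta>0$. There is a functional $\Nc$ on $L^2(\Om;\S^2)$ such that:
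\begin{enumerate}[label=(\roman*)]
\item Up to an additive constant, $\Nc$ is a DMI energy with kernel $\kappa(x,y)(y-x)$ in the chiral case, and an exchange energy with kernel $J$ in the exchange case. The function $\kappa$ or $J$ is bounded and symmetric, and vanishes for $|x-y|\ge\eta$.
\item $\Nc\ge\Phi-\eta$.
\item For each $m\in S$ there is $m'\in L^2(\Om;\S^2)$ with $\|m'-m\|_{L^2}\le\eta$ and $\Nc(m')\le\Phi(m)+\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L>0$ be a Lipschitz constant of $\Phi$ on $\{|u|\le2\text{ a.e.}\}$, and let $\Lambda:=L^2/\eta$. We will choose $0<\ell'\ll\ell<\eta/2$. Let $C_i$ be the cubes of a grid of mesh $\ell'$ whose centers $x_i\in\Om$ have distance more than $2\ell$ from $\partial\Om$.

In the exchange case, place a spin $t_i$ at $x_i$ and set $s_i(t):=t_i$. In the chiral case, place spins $t_{ia}$ at $x_i+\ell e_a$ and set $s_i(t):=-\frac12\sum_{a=1}^3e_a\times t_{ia}$. In both cases $|s_i|\le3/2$, and $s_i$ attains every $s\in\S^2$. In the chiral case, take $t_{ia}=e_a\times s+(e_a\cdot s)e_a$ to see this. With $u_t:=\sum_is_i(t)\mathbf 1_{C_i}$, define
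\[
\Psi(m,t):=\Phi(u_t)+\Lambda\|m-u_t\|_{L^2}^2=V(t)-2\Lambda\sum_i\int_{C_i}m\cdot s_i(t)\dd x,
\]
where $V(t):=\Phi(u_t)+\Lambda\|u_t\|_{L^2}^2+\Lambda|\Om|$. By the choice of $\Lambda$, we have $\Psi(m,t)\ge\Phi(m)-\eta/4$ for all sphere-valued $m$ and all $t$. If $\ell$ and $\ell'$ are small, then also $\min_t\Psi(m,t)\le\Phi(m)+\eta/4$ for $m\in S$. We fix them in this way, and so that $6\Lambda|\Om|\ell'/\ell\le\eta/8$.

The function $V$ is continuous and $\Gr$-invariant. By Lemma~\ref{le:finite} there is a network $H$ with $|\min_hH(t,h)-V(t)|\le\eta/4$. Let $\Psi'(m,t,h)$ be obtained from $\Psi$ by replacing $V$ with $H$. To the spins $\alpha$ in $(t,h)$ assign disjoint sets $Z_\alpha\subset\Om\cap B_r(x_\alpha)$ of positive measure, where $r<\ell'$, and put
\[
\Nc_0(m):=\fint_{\prod_\alpha Z_\alpha}\Psi'\big(m,(m(z_\alpha))_\alpha\big)\dd z .
\]
The integrand is at least $\Phi(m)-\eta/2$, and hence so is $\Nc_0(m)$. For $m\in S$, take a minimizer $(t,h)$ of $\Psi'(m,\cdot,\cdot)$. Let $m'$ equal the corresponding spin on each $Z_\alpha$, and $m$ elsewhere. For small $r$ we have $\|m'-m\|_{L^2}\le\eta$ and $\Nc_0(m')=\Psi'(m',t,h)\le\Phi(m)+3\eta/4$.

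Up to a constant, $\Nc_0$ is a finite sum of integrals of pair interactions over sets $Z_\alpha\times Z_\beta$ and $C_i\times Z_\alpha$. For small $r$ these sets lie in $\{|x-y|<\eta\}$. In the exchange case we take $\Nc:=\Nc_0$ and use $m(x)\cdot m(y)=1-|\delta m|^2/2$.

In the chiral case, the integrand on $C_i\times Z_{ia}$ is a multiple of $e_a\cdot(m(y)\times m(x))$. There we replace $e_a$ by $(y-x)/\ell$, at a total cost of at most $6\Lambda|\Om|\ell'/\ell\le\eta/8$. On $Z_\alpha\times Z_\beta$ we replace $x_\beta-x_\alpha$ by $y-x$, at a total cost of at most $\eta/8$ for small $r$. Both bounds are uniform in $m$, and we let $\Nc$ be the resulting functional. In either case, symmetrizing the kernel gives (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:universal}]
A $\Gamma$-limit is lower semicontinuous and inherits the $\Gr$-invariance of the energies. Conversely, let $F$ have these two properties. If $F\equiv+\infty$, set $W_n:=n$. Otherwise, choose $(m^{(k)})_k$ such that the pairs $(m^{(k)},F(m^{(k)}))$ are dense in the graph of $F$ over $\{F<\infty\}$, and set
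\[
W_n(u):=\min_{k\le n,\ O\in\Gr}\Big(F(m^{(k)})+n\|u-Om^{(k)}\|_{L^2}^2\Big).
\]
We apply Lemma~\ref{le:realize} with $S=\{m^{(k)}:k\le n\}$ and a sufficiently small $\eta\le\min\{\ep_n,1/n\}$. In the exchange case we take $\Phi=W_n$ and $F_n:=\Nc$. In the chiral case we take $\Phi=W_n-\F_n$ and $F_n:=\F_n+\Nc$; here $\F_n$ is Lipschitz on bounded sets because $J_n$ is bounded. Then $F_n$ has the required form and $F_n\ge W_n-1/n$. Moreover, for $k\le n$ there is a map within distance $1/n$ of $m^{(k)}$ at which $F_n\le F(m^{(k)})+2/n$.

\textit{Liminf-inequality.} If $F_n(m_n)$ is bounded along a subsequence, then along it there are $\tilde m_n=O_nm^{(k_n)}$ with $\|m_n-\tilde m_n\|_{L^2}\to0$ and $F(\tilde m_n)\le F_n(m_n)+1/n$. The inequality follows from the lower semicontinuity of $F$. If $F$ has compact sublevel sets, this also proves equi-coercivity.

\textit{Recovery sequence.} The upper $\Gamma$-limit of $(F_n)_n$ is at most $F$ at every $m^{(k)}$. It is lower semicontinuous, so by the choice of the $m^{(k)}$ it is at most $F$ everywhere.
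\end{proof}

\appendix
\section{Auxiliary computations}\label{app}

\begin{lemma}\label{le:dyadic}
Let $T_t$ be the truncation to $[-t,t]$ and $S_t=\mathrm{id}-T_t$. For $p,q\in\R$,
\[
\sum_{t\in2^{\Z}}|T_tp-T_tq|\,|S_tp-S_tq|\le5|p-q|^2 .
\]
\end{lemma}
\begin{proof}
Let $Y$ be the interval between $p$ and $q$, of length $\ell$. The summand equals $|Y\cap[-t,t]|\,|Y\setminus[-t,t]|$. For $t\le\ell$ it is at most $2t\ell$, and these terms add up to at most $4\ell^2$. The summand vanishes unless $t$ lies in $\{|s|:s\in Y\}$. This is an interval of length at most $\ell$, so it contains at most one dyadic $t>\ell$. That term is at most $\ell^2$.
\end{proof}

\begin{lemma}\label{le:solenoidal}
Assume \eqref{eq:random}, and let $j\in L^2_J$ be orthogonal to $\Lp$. Almost surely,
\[
L(\omega,w):=\iint_{\R^6}j\,\delta w\,|J|\dd x\dd y=0
\]
for all bounded, compactly supported $w$ with $E(\omega,w):=\iint_{\R^6}|\delta w|^2|J|\dd x\dd y<\infty$.
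\end{lemma}
\begin{proof}
Fix $N\in\mathbb N$ and consider the Polish space $W:=\{w\in L^2(B_N):|w|\le1\}$, whose elements we extend by zero. Outside a null set of $\omega$, the integrals defining $E$ and $L$, restricted to $|x-y|>1/k$, are measurable in $\omega$ and continuous in $w\in W$. Letting $k\to\infty$, we see that the set $\{E\le1,\ L>0\}\subset\Sigma\times W$ is measurable. Since $\mathbb P$ is complete, its projection $\Sigma'$ onto $\Sigma$ is measurable, and it has a measurable selection over $\Sigma'$ \cite[Theorems~III.22 and~III.23]{CaV77}. By homogeneity in $w$, it suffices to show that $\mathbb P(\Sigma')=0$.

Let $w(\omega,\cdot)$ be a jointly measurable version of the selection, with $w=0$ for $\omega\notin\Sigma'$. The function $\phi(\omega):=\int w(\tau_z\omega,-z)\dd z$ is bounded, and
\[
\delta\phi(\omega,0,y)=\int\delta w(\tau_z\omega,-z,y-z)\dd z .
\]
The integrand vanishes for $z\notin B_N\cup B_N(y)$. By the Cauchy--Schwarz inequality and stationarity,
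\[
\M[|J||\delta\phi|^2]\le2|B_N|\,\mathbb E\big[E(\omega,w(\omega,\cdot))\big]<\infty,
\]
so $\delta\phi\in\Lp$. Stationarity and Fubini's theorem then give $0=\M[|J|j\,\delta\phi]=\mathbb E[L(\omega,w(\omega,\cdot))]$. Since the last integrand is positive on $\Sigma'$ and zero elsewhere, $\mathbb P(\Sigma')=0$.
\end{proof}

\end{document}
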